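# The socle series of the polynomial representation of the degenerate double affine Hecke algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof determined when the polynomial representation of a degenerate double affine Hecke algebra is reducible. We determine its whole socle series, for every root system, every lattice and all complex parameters. The socle series is the filtration by pole order of the Macdonald pairing. We compute the zero set of each of its terms and give a closed formula for the Loewy length. We also prove the Jantzen conjecture for the polynomial representation of the rational Cherednik algebra of every irreducible Weyl group.

## 1. Results

### 1.1 Setting

Let $W$ be an irreducible Weyl group of rank $n$ with reflection representation $\mathfrak h$. Let $L\subset\mathfrak h$ be a $W$-invariant lattice and $H=\operatorname{Hom}(L^*,\mathbb C^\times)\cong\mathfrak h/L$. Normalize the roots $\alpha\in R$ to be primitive in $L^*$. Then $\alpha^\vee\in L$, and we put $R'=\{\alpha:\alpha^\vee\in2L\}$.

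The reflection hypertori are $\{e^\alpha=1\}$ for $\alpha\in R$ and $\{e^\alpha=-1\}$ for $\alpha\in R'$. Let $c$ be any $W$-invariant complex function on them, with values $c_\alpha$ and $c'_\alpha$ respectively. Put $c'_\alpha=0$ for $\alpha\notin R'$. This includes the non-reduced case.

The degenerate DAHA $H_c(W,H)$ acts on its polynomial representation $M=\mathbb C[H]$. It is generated by $\mathbb C[H]$, $W$ and the commuting operators
$$D_\xi=\partial_\xi-\sum_{\alpha>0}\alpha(\xi)\Big(\frac{c_\alpha}{1-e^{-\alpha}}+\frac{c'_\alpha}{1+e^{-\alpha}}\Big)(1-s_\alpha)+\rho_c(\xi),\qquad \rho_c=\tfrac12\sum_{\alpha>0}(c_\alpha+c'_\alpha)\alpha .$$
Submodules of $M$ are ideals. The socle series is defined by $\operatorname{soc}^0M=0$ and $\operatorname{soc}^{j+1}M/\operatorname{soc}^jM=\operatorname{soc}(M/\operatorname{soc}^jM)$. The Loewy length is the least $j$ with $\operatorname{soc}^jM=M$.

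Put $A=\mathbb C[[s]]$ and $K=\mathbb C((s))$. Let $M_s=A\otimes M$ be the polynomial representation with parameter $c+s$, where $s$ is added on every hypertorus. The Macdonald pairing is the integral over the compact torus
$$\langle f,f'\rangle=\int f(t)f'(t^{-1})\prod_{\alpha\in R_+}|1-e^\alpha|^{-2(c_\alpha+s)}\prod_{\alpha\in R'_+}|1+e^\alpha|^{-2(c'_\alpha+s)}\,dt .$$
Meromorphic continuation and expansion at $s=0$ give a pairing $M_s\times M_s\to K$. For $d\ge-1$ define
$$F_d=\{f|_{s=0}\ :\ f\in M_s,\ \langle f,M_s\rangle\subset s^{-d}A\}.\tag{1}$$

For a Weyl group $W'$ and an invariant function $c$ on its reflections, choose a root system for $W'$. Put $\operatorname{ht}_c(\sum m_i\alpha_i)=\sum m_ic_{\alpha_i}$ and
$$\nu(W',c)=\#\{\alpha>0:\ c_\alpha+\operatorname{ht}_c\alpha\in\mathbb Z_{>0}\}-\#\{\alpha>0:\ \operatorname{ht}_c\alpha\in\mathbb Z_{>0}\}.$$
By Opdam's formula (see [E2, §4]), the Macdonald–Mehta integral of $W'$ is, up to a nowhere vanishing entire factor,
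$$Z(c)=\prod_{\alpha>0}\frac{\Gamma(1-c_\alpha-\operatorname{ht}_c\alpha)}{\Gamma(1-\operatorname{ht}_c\alpha)}.$$
So $\nu(W',c)$ is the order of the pole of $Z(c+s)$ at $s=0$.

For $g\in H$, let $W_g$ be the group generated by the reflections fixing $g$. Let $c_g$ be given by the values of $c$ on the hypertori through $g$. Let $\Sigma$ be the finite set of points $g$ for which $W_g$ has rank $n$.

### 1.2 Main theorems

**Theorem 1.** *For every $c$ and every $j\ge1$:*

1. $\operatorname{soc}^jM=F_{j-1}$.
2. *The zero set of the ideal $\operatorname{soc}^jM$ is $\{g\in H:\nu(W_g,c_g)\ge j\}$.*
3. *The Loewy length of $M$ is $1+\max_{g\in\Sigma}\nu(W_g,c_g)$.*

**Theorem 2.** *For every $c$, the Jantzen filtration of the polynomial representation of the rational Cherednik algebra $H_c(W,\mathfrak h)$, taken along $c+s$, is its socle series. In particular its layers are semisimple. The Loewy length is $1+\nu(W,c)$.*

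Any two nonzero ideals of $M$ meet, so $M$ is irreducible exactly when its Loewy length is $1$. Thus the main theorem of [E1] is the case "Loewy length $>1$" of these formulas.

**Corollary.** *If $c$ is a positive rational constant with denominator $m\ge2$, the Loewy length of $M$ is $1+\#\{i:m\mid d_i\}$, where the $d_i$ are the degrees of $W$.*

Indeed, for constant $c$ we have $Z(c)=\prod_i\Gamma(1-d_ic)/\Gamma(1-c)$. The Poincaré polynomial of $W_g$ divides that of $W$, so the maximum is attained at $g=1$. For $E_8$, the Loewy length is $9$ for $m=2$, is $5$ for $m=3,4,6$, and is $3$ for $m=5,8,10,12$.

With unequal parameters, the trigonometric and rational lengths can differ by any amount. Take type $B_n$, $n\ge3$, with $L$ the coroot lattice, parameter $1/2$ on long roots and an irrational parameter on short roots. The groups $W_g$ for $g\in\Sigma$ have type $D_a\times B_{n-a}$. The trigonometric length is $1+2\lfloor n/2\rfloor$, and the rational length is $1+\lfloor n/2\rfloor$.

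### 1.3 Previous work

* Reducibility was determined by Dunkl–de Jeu–Opdam [DJO] in the rational case, by Etingof [E1] in the trigonometric case, and by Cherednik [Ch2] for the nondegenerate DAHA.
* The support of the simple quotient in the rational case was found by Etingof [E2], after Varagnolo–Vasserot, and by Griffeth–Juteau [GJ] for complex reflection groups. For equal parameters, [E2, §5] finds the zero set of the largest proper ideal $F_d$. Griffeth [Gr] describes the socle for cyclotomic rational algebras.
* In type A, the composition series conjectured by Dunkl and Kasatani was established by Enomoto [En] and Etingof–Stoica [ES]. Kasatani [Ka] treats type $C^\vee C_n$ at parameters satisfying a single relation. For rational algebras of type $G(r,1,n)$, category $\mathcal O$ is Koszul [RSVV], which describes Loewy layers by graded decomposition numbers.
* For standard modules of equal-parameter graded affine Hecke algebras, the Jantzen conjecture was recently proved by Ciubotaru [Ci]; see also Fujita–Hernandez [FH] and Droschl [Dr]. There the modules are finite-dimensional and the Hecke parameter is not deformed.

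To my knowledge, Theorems 1 and 2 are new for general root systems, even with equal parameters. We do not list the simple constituents of the layers.

### 1.4 Method

We realize a block of the algebra as an Ext algebra, following Ginzburg and Lusztig and, for DAHA, Vasserot [V], Lusztig–Yun [LY] and Liu [Li]. To allow arbitrary parameters we work in characteristic $2$ or $3$, an idea used for affine Hecke algebras by Kato and Antor [An].

Semisimplicity of $F_d/F_{d-1}$ (§5) comes from a partial Fourier transform and the hard Lefschetz argument of Bernstein–Lunts [BL, §14]. Grojnowski and [FH, Ci] applied that argument to Jantzen filtrations.

Equality with the socle series needs a separate argument (§§6–7). It combines localization as in [E1, BE] with a degree bound in top homology, inspired by Kaledin's Koszulity argument.

For auxiliary use, in §§2–6 we also allow $W$ to be reducible, provided it then has no factor $G_2$. Every nontrivial $W_g$ is again allowed.

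## 2. The filtration and its localization

Let $\Delta=\prod_{\alpha\in R}(1-e^\alpha)\prod_{\alpha\in R'}(1+e^\alpha)$.

We use the same notation in the rational case. There $M=\mathbb C[\mathfrak h]$ with Dunkl operators $y_\xi$, and $\Delta=\prod_{\alpha\in R}\alpha$. The pairing is $Z(c+s)$ times the contravariant form normalized by $(1,1)=1$. Then (1) defines the Jantzen filtration, indexed in reverse order.

In both cases let $J=\{f\in K\otimes M:\langle f,M_s\rangle\subset A\}$.

**Lemma 2.1.** *For $m\gg0$, $J$ is the submodule of $M_s$ generated by $\Delta^m$.*

*Proof.* Call this submodule $J_m$. The pairing is contravariant. In the trigonometric case, $D_\xi$ is self-adjoint and the adjoint of an element of $W\ltimes L^*$ is its inverse [O, §2].

The module $M_s$ is an orthogonal sum of free $A$-modules $M_s(\lambda)$ of finite rank, and every submodule decomposes accordingly. These summands are the generalized eigenspaces of the $D_\xi$, with eigenvalues taken modulo $s$, or the homogeneous components in the rational case. We claim:

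* $\langle J_m,M_s\rangle\subset A$;
* no nonzero element of $M$ is orthogonal to $J_m$ modulo $s$.

In the trigonometric case, the integral for $\langle\Delta^mf,f'\rangle$ converges near $s=0$, and Laurent polynomials are dense in the continuous functions. This gives both claims.

In the rational case put $\mathbf f=\frac12\sum y_i^2$. Dunkl's formula [E2, §4] identifies $\langle e^{\mathbf f}f,e^{\mathbf f}f'\rangle$, up to a unit, with
$$\int_{\mathfrak h_{\mathbb R}}ff'\prod_{\alpha>0}|\alpha|^{-2(c_\alpha+s)}e^{-|x|^2/2}dx.$$
The operators $e^{\pm\mathbf f}$ preserve every submodule, and Hermite functions are complete, so the same argument applies.

By Nakayama's lemma, $J_m\cap M_s(\lambda)$ surjects onto $\operatorname{Hom}_A(M_s(\lambda),A)$. Hence the pairing is nondegenerate and $J_m$ is the dual lattice. ∎

It follows that the $F_d$ are submodules, $F_{-1}=0$ and $F_0\ne0$. For $d\ge0$, $F_d$ is the image of the colon ideal $(J:s^d)$. In the rational case, the degree zero component shows that $\nu(W,c)\ge0$ and
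$$F_d=M\iff d\ge\nu(W,c).\tag{2}$$

Identify the completed local ring of $H$ at $g$ with $\mathbb C[[\mathfrak h]]$ by $x\mapsto g\exp x$. Put $\mathfrak h_g=\mathfrak h/\mathfrak h^{W_g}$.

**Lemma 2.2.**

1. *The completion at $g$ of a submodule $I\subset M$ is generated by a unique $H_{c_g}(W_g,\mathfrak h_g)$-submodule $I^{(g)}\subset\mathbb C[\mathfrak h_g]$. The map $I\mapsto I^{(g)}$ preserves finite sums and intersections.*
2. *$F_d^{(g)}$ is the rational $F_d$ for $(W_g,c_g)$.*
3. *If $W$ is irreducible, every submodule of $\mathbb C[\mathfrak h]$ has the form $I^{(1)}$.*

*Parts 1 and 2 also hold for $M=\mathbb C[\mathfrak h]$ and $g\in\mathfrak h$.*

*Proof.* Let $y_\xi$ be the Dunkl operators of $(W_g,c_g)$. By inspection, for $w\in W$,
$$wD_\xi w^{-1}=y_{w\xi}+\sum_{w'\in W}p_{w'}w',\qquad p_{w'}\text{ regular at }g.\tag{3}$$
The same holds for the parameter $c+s$, and with the rational Dunkl operators of $W$ on the left.

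(1) By (3), the completion of $I$ is stable under $W_g$ and the $y_\xi$. So it is stable under the Euler field and under derivatives along $\mathfrak h^{W_g}$. It is therefore generated by its intersection with $\mathbb C[\mathfrak h_g]$, which is homogeneous. Completion is exact, so it preserves sums and intersections.

(2) Let $\mathfrak J\subset\mathbb C[[\mathfrak h,s]]$ be the ideal generated by the rational $J$ of $(W_g,c_g)$. At $g$, the two functions $\Delta$ differ by a unit. By Lemma 2.1 and (3), the completion of $J$ contains $\mathfrak J$.

Conversely, by (3) the set $\{f\in M_s:wf\in\mathfrak J\text{ for all }w\in W\}$ is a submodule. It contains $\Delta^m$, hence $J$. So $J$ completes to $\mathfrak J$. Colon ideals commute with flat base change, which proves the claim.

(3) Let $\psi:H\to\mathfrak h$ be the multiple of $\sum_{\alpha\in R}e^\alpha\alpha^\vee$ whose differential at $1$ is the identity. Then $\psi\circ\exp$ is a $W$-equivariant formal automorphism tangent to the identity. So it is the exponential of an invariant formal vector field $v=\sum v_i\partial_i$. We have
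$$v=\sum_i v_iy_i+\sum_{\alpha>0}c_\alpha\frac{v(\alpha)}{\alpha}(1-s_\alpha),$$
and $v(\alpha)/\alpha$ is regular. Thus $v$ preserves the completion $\widehat I'$ of any submodule $I'\subset\mathbb C[\mathfrak h]$. It follows that $\psi^*I'\subset\mathbb C[H]$ generates $\widehat I'$. By (3), $I=\mathbb C[H]\cap\widehat I'$ is a submodule, and $I^{(1)}=I'$. ∎

## 3. The affine presentation

Let $Q=\mathbb ZR$, and let $W_{\rm af}=W\ltimes Q$ act on $\mathfrak h^*$. The affine roots are the functions $a=\alpha^\vee+k$ on $\mathfrak h^*$, with $k\in\mathbb Z$. Write $\Phi$ for their set, $\dot a=\alpha^\vee$ for the linear part, and $\sigma_a$ for the reflection. We write $a>0$ if $a$ is positive on the fundamental alcove $C$. The finite simple roots are $a_i=\alpha_i^\vee$.

Put $c_a=c_\alpha+(-1)^kc'_\alpha$. Its deformation is $c_a(s)=c_a+\kappa_as$, where
$$\kappa_a=1\quad(\alpha\notin R'),\qquad \kappa_a=1+(-1)^k\quad(\alpha\in R').$$

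Let $S=A[\mathfrak h^*]$ act by $\xi\mapsto D_\xi$. Let $T_w$ denote the action of $w\in W_{\rm af}$, where a translation by $\mu$ acts as multiplication by $e^\mu$. We use Cherednik's standard presentation [Ch1]. The algebra $\mathbf H$ generated by these operators is $\mathbb CW_{\rm af}\otimes S$, with cross relations
$$T_af-\sigma_a(f)T_a=c_a(s)\frac{f-\sigma_af}{a}\qquad(a\text{ simple},\ T_a=T_{\sigma_a}).$$
The full algebra is $\mathbf H\rtimes\Omega$, where $\Omega\cong L^*/Q$ is finite.

Put $M^\circ=\mathbb C[Q]$ and $J^\circ=\mathbf H\Delta^m\subset M_s^\circ$ for $m\gg0$. Lemma 2.1 gives
$$M=\bigoplus_{\omega\in\Omega}\omega M^\circ,\qquad J=\bigoplus_\omega\omega J^\circ,\qquad F_d=\bigoplus_\omega\omega F_d^\circ,\tag{4}$$
where $F_d^\circ=F_d\cap M^\circ$.

Write $\rho(s)=\rho_{c+s}=\rho+s\rho'$, so that $a_i(\rho(s))=c_{a_i}(s)$. Since $\rho'$ is regular dominant, the points $w\rho(s)$ for $w\in W_{\rm af}$ are distinct, and no affine root vanishes identically on any of them. Let
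$$W^+=\{w:wa_i>0\text{ for all }i\}=\{w:w^{-1}C\text{ is dominant}\}.$$
The module $M_s^\circ$ is induced from the character of $\mathbb CW\otimes S$ on $A\cdot1$. It has basis $T_w1=e^{w(0)}$, $w\in W^+$. The action of $S$ is triangular with respect to length, with eigenvalues $w\rho(s)$.

Define the finite sets
$$\Phi_0=\{a:a(\rho)=0\},\qquad\Phi_1=\{a:a(\rho)=c_a\}.$$
The stabilizer $W_0$ of $\rho$ in $W_{\rm af}$ is the Weyl group of $\Phi_0$. It preserves $\Phi_1$, and $\Phi_1$ contains all the $a_i$.

**Lemma 3.1.**

1. *For $a\in\Phi_1$, the integer $\dot a(\rho')-\kappa_a$ is zero if $a$ is one of the $a_i$. Otherwise it is nonzero and has the sign of $\dot a$.*
2. *Let $Y$ be a module over $K\otimes_A\mathbf H$ that is a direct sum of $S$-eigenlines $Y_w$, $w\in W^+$, with eigenvalues $w\rho(s)$. If $a$ is simple and $w,\sigma_aw\in W^+$, then $\varphi_a=T_a-c_a(s)/a$ maps $Y_w$ onto $Y_{\sigma_aw}$. The module $Y$ is irreducible, and $W$ fixes $Y_1$ pointwise.*

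*Proof.* (1) This is clear if $\dot a$ is negative. A positive $\dot a$ is conjugate to some $a_i$ in its support, so $\dot a(\rho')\ge\kappa_{a_i}\ge\kappa_a$. Equality throughout forces $a=a_i+k$ and $c_a=c_{a_i}$. Then $a\in\Phi_1$ forces $k=0$.

(2) We have $\varphi_af=\sigma_a(f)\varphi_a$ and $\varphi_a^2=1-c_a(s)^2/a^2$. By part 1, $\varphi_a^2$ vanishes on $Y_w$ only if $w^{-1}a=\pm a_i$ for some $i$. This cannot happen when $w,\sigma_aw\in W^+$. Dominant alcoves are connected by galleries of dominant alcoves, so $Y$ is irreducible. Finally $\sigma_{a_i}\notin W^+$, so $\varphi_{a_i}Y_1=0$, which says that $T_{a_i}=1$ on $Y_1$. ∎

For $w,w'\in W_{\rm af}$ put
$$\delta(w,w')=\#\{a\in\Phi_1:wa,w'a\text{ have opposite signs}\}-\#\{a\in\Phi_0:wa,w'a\text{ have opposite signs}\},$$
$$\eta(w)=\#\{a\in\Phi_1:wa\text{ has the sign of }\dot a\}-\#\{a\in\Phi_0:wa\text{ has the sign of }\dot a\}.$$
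The function $\delta$ is additive along minimal galleries. It is unchanged when both arguments are multiplied on the right by the same element of $W_0$.

Call $z\in W^+$ *deep* if $za$ has the sign of $\dot a$ for all $a\in\Phi_0\cup\Phi_1$, and $zW_0\cap W^+=\{z\}$. This holds whenever $z(0)$ is far enough from all root hyperplanes.

A positive affine root with positive linear part is positive on the whole dominant chamber. From this and the definitions,
$$\delta(1,w)=\eta(w)-\eta(1),\qquad\delta(z,w)=\eta(z)-\eta(w)\qquad(w\in W^+,\ z\text{ deep}).\tag{5}$$

## 4. An Ext algebra

We work over $\overline{\mathbb F}_p$, with $p=3$ for $G_2$ and $p=2$ otherwise. Sheaves have coefficients in $\overline{\mathbb Q}_\ell\cong\mathbb C$, and we omit Tate twists. We use the decomposition and hard Lefschetz theorems [BBD] in their equivariant forms.

### 4.1 A representation with weights $\Phi_1$

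Let $G$ be the adjoint group with root system $R^\vee$ and maximal torus $\mathsf T$. Let $G_0\supset\mathsf T$ be the connected reductive subgroup for the closed subsystem $\dot\Phi_0$. Let $\mathsf B\subset G_0$ be the Borel subgroup with roots $\dot b$, where $b\in\Phi_0^+=\{b\in\Phi_0:b>0\}$.

For any root $\beta$ of $G$, the nonzero weights of the simple $G$-module with extreme weight $\beta$ form the single orbit $W\beta$. For short roots and simply laced factors, this holds in all characteristics. For long roots it follows by pulling back the short-root module along the special isogeny. This is the reason for our choice of $p$.

For a $W_0$-orbit $O\subset\Phi_1$, let $V_O$ be the simple $G_0$-module with extreme weights $\dot a$, $a\in O$. It is a composition factor of one of the $G$-modules just described. Its nonzero weights thus all have the same length, so they are all extreme.

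If $\kappa_a=0$ on $O$, then $\dot a$ is a long root of a factor of type $C_r$, $r\ge1$. The $G$-module is then the Frobenius twist of the natural $Sp_{2r}$-module. So in that case $V_O$ has no zero weight.

Put $V=\bigoplus_OV_O$ and $\mathbf G=G_0\times\mathbb G_m$, where $\mathbb G_m$ acts on $V_O$ with weight $-\kappa_a$, $a\in O$. Label each $\mathsf T$-weight space of $V_O$ by the unique function in $O+\mathbb Z\Phi_0$ whose linear part is that weight. Thus each $a\in\Phi_1$ labels a line, and the zero weight spaces have constant integer labels. The root subgroup for $b\in\Phi_0$ maps the space labelled $a$ into the sum of those labelled $a+kb$, $k\ge0$.

For $w\in W_{\rm af}$, let $V_w$ be the sum of the weight spaces whose labels are positive on $w^{-1}C$. Then $uV_w=V_{wu^{-1}}$ for $u\in W_0$. The zero weight part of $V_w$ does not depend on $w$.

For $\lambda\in\Lambda=W_{\rm af}\rho$, let $w_\lambda$ be the unique element with $w_\lambda\rho=\lambda$ and $w_\lambda\Phi_0^+>0$. Then $V_\lambda:=V_{w_\lambda}$ is $\mathsf B$-stable. Define
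$$\pi_\lambda:X_\lambda=G_0\times^{\mathsf B}V_\lambda\to V,\qquad\mathcal I_\lambda=\pi_{\lambda*}\mathbb C[\dim X_\lambda],\qquad\mathcal E=\bigoplus_{\lambda,\mu\in\Lambda}\operatorname{Ext}^\bullet_{\mathbf G}(\mathcal I_\mu,\mathcal I_\lambda).$$
Write $1_\lambda$ for the identity of $\mathcal I_\lambda$. All modules $Y$ are assumed to satisfy $Y=\bigoplus_\lambda1_\lambda Y$.

### 4.2 Generators and a basis

Let $P_\lambda$ be the ring $\mathbb C[\mathfrak h^*][s]$, graded so that affine-linear functions vanishing at $(\lambda,0)$ have degree $2$. Then
$$H^\bullet_{\mathbf G}(X_\lambda)=H^\bullet_{\mathsf T\times\mathbb G_m}(\mathrm{pt})=P_\rho,$$
and the line labelled $a\in\Phi_1$ has Euler class $a-c_a(s)$. We identify this ring with $P_\lambda$ using $w_\lambda$. So $P_\lambda\subset1_\lambda\mathcal E1_\lambda$, and $\mathcal E$ acts on $\bigoplus_\lambda P_\lambda$.

Put $\ell_{a,\lambda}=a-c_a(s)$ if $a(\lambda)=c_a$, and $\ell_{a,\lambda}=1$ otherwise.

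**Lemma 4.1.** *For each simple $a$ and each $\lambda=w\rho$, there is an element $\tau_a1_\lambda\in1_{\sigma_a\lambda}\mathcal E1_\lambda$ of degree $\delta(w,\sigma_aw)$ that acts by*
$$\ell_{a,\sigma_a\lambda}\,\sigma_a\quad\text{if }a(\lambda)\ne0,\qquad\ell_{a,\lambda}\,a^{-1}(1-\sigma_a)\quad\text{if }a(\lambda)=0.$$
*Let $\tau_y$ be the product along a chosen reduced word for $y$. The elements $\tau_y1_\mu$ with $y\mu=\lambda$ form a basis of $1_\lambda\mathcal E1_\mu$, both over $P_\lambda$ on the left and over $P_\mu$ on the right. The action on $\bigoplus P_\lambda$ is faithful.*

*Proof.* Take $w=w_\lambda$, $b=w^{-1}a$ and $V'=V_w\cap V_{\sigma_aw}$. The spaces $V_w$ and $V_{\sigma_aw}$ differ at most in the lines labelled $\pm b$.

If $a(\lambda)\ne0$, then $w_{\sigma_a\lambda}=\sigma_aw$. Restrict from $X_\lambda$ to $G_0\times^{\mathsf B}V'$, and push forward to $X_{\sigma_a\lambda}$.

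If $a(\lambda)=0$, then $b$ is simple in $\Phi_0^+$, and $V'$ is $\sigma_b$-stable. It is also $\mathsf B$-stable. Indeed, it equals $V_w$ unless $b\in\Phi_1$. In that case we have removed the line labelled $b$, and $b$ is not of the form $b'+kb''$ with $b',b''\in\Phi_0^+$ and $k>0$. So $V'$ is stable under the minimal parabolic subgroup for $b$. Restrict to $G_0\times^{\mathsf B}V'$, push and pull along the resulting $\mathbb P^1$-fibration, and push forward to $X_\lambda$.

Up to sign, these elements have the stated action and degree.

As an operator, $\tau_y$ is a nonzero rational function times $y$, plus terms involving shorter group elements. So the $\tau_y1_\mu$ act by linearly independent operators. It remains to compare graded dimensions. As in [CG, §8.6],
$$\operatorname{Ext}^k_{\mathbf G}(\mathcal I_\mu,\mathcal I_\lambda)=H^{BM,\mathbf G}_{\dim X_\lambda+\dim X_\mu-k}(X_\lambda\times_VX_\mu).$$
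Stratify the fibre product by the relative position $u\in W_0$ of the two flags. Each stratum is a vector bundle with fibre $V_\lambda\cap uV_\mu$ over a $G_0$-orbit in $(G_0/\mathsf B)^2$. Its homology is even, and it contributes one copy of $P_\rho$ starting in degree
$$\dim V_\lambda+\dim V_\mu-2\dim(V_\lambda\cap uV_\mu)-2\ell(u)=\delta(w_\mu u^{-1},w_\lambda).$$
Here $\ell(u)$ is the length in $W_0$. This is the degree of $\tau_y1_\mu$ for $y=w_\lambda uw_\mu^{-1}$, and these are all the $y$ with $y\mu=\lambda$. ∎

### 4.3 Comparison with $\mathbf H$

Complete each $1_\lambda\mathcal E1_\mu$ by degree to obtain $\widehat{\mathcal E}$. Note that $S\subset\widehat P_\lambda$. Define
$$T_a1_\lambda=\begin{cases}\dfrac{c_a(s)}a1_\lambda+\dfrac{a-c_a(s)}{a\,\ell_{a,\sigma_a\lambda}}\,\tau_a1_\lambda,&a(\lambda)\ne0,\\[3mm]1_\lambda-\dfrac{a-c_a(s)}{\ell_{a,\lambda}}\,\tau_a1_\lambda,&a(\lambda)=0.\end{cases}\tag{6}$$
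On the faithful module $\bigoplus\widehat P_\lambda$, these act as the Demazure–Lusztig operators $\sigma_a+c_a(s)a^{-1}(1-\sigma_a)$, which satisfy the relations of $\mathbf H$. So every $\widehat{\mathcal E}$-module is an $\mathbf H$-module.

The coefficients of $\tau_a$ in (6) are units. This has two consequences.

First, if each $1_\lambda Y$ is finitely generated over $A$, then $Y$ has the same submodules over $\mathbf H$ and over $\widehat{\mathcal E}$. Indeed, its $S$-submodules are stable under all $\widehat P_\lambda1_\lambda$, and (6) can be solved for $\tau_a$.

Second, $T_y1_\lambda$ equals $\tau_y1_\lambda$ times a unit, plus shorter terms. Therefore
$$\mathbf H\otimes_S\widehat P_\lambda\cong\widehat{\mathcal E}1_\lambda.\tag{7}$$

### 4.4 Levels

Choose decompositions $\mathcal I_\lambda=\bigoplus_j\mathcal I_{\lambda,j}[-j]$, with each $\mathcal I_{\lambda,j}$ a pure semisimple perverse sheaf. Relative hard Lefschetz gives $\mathcal I_{\lambda,j}\cong\mathcal I_{\lambda,-j}$. Let $1_{\lambda,j}$ be the corresponding idempotents.

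In a graded $\mathcal E$-module $Y$, an element of $1_{\lambda,j}Y$ of degree $k$ is said to have *level* $k-j$. Elements of $\operatorname{Ext}^k_{\mathbf G}(\mathcal I_{\mu,i},\mathcal I_{\lambda,j})$ raise levels by $k$. So the level grading on $\mathcal E$ is nonnegative, and its level zero part $\mathcal E^{(0)}$ is a direct sum of algebras of finitary matrices. Consequently:

$$\text{the subspaces }Y^{\ge t}\text{ of level}\ge t\text{ are submodules, and }Y^{\ge t}/Y^{\ge t+1}\text{ is semisimple.}\tag{8}$$

## 5. The layers are semisimple

### 5.1 A contracting action

The cocharacter $\gamma=(\rho',1)$ of $\mathsf T\times\mathbb G_m$ splits $V$ as $V^-\oplus V^0\oplus V^+$, according to the sign of its weights. By Lemma 3.1(1) and §4.1:

* $V^0$ is the sum of the lines labelled $a_1,\dots,a_n$;
* $V^+$ is the sum of the other lines whose labels have positive linear part;
* $V^-$ is the sum of the remaining weight spaces.

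Choose $\mathbf e\in V^0$ with all coordinates nonzero, and put $\mathcal S=\mathbf e+V^-+V^+$. Since $G$ is adjoint, the action map $\mathsf T\times\mathcal S\to V$ is an open embedding. Thus $\mathcal F\mapsto\mathcal F|_{\mathcal S}[-n]$ preserves perversity and purity of $\mathbf G$-equivariant complexes.

Let $\Theta\mathcal F$ be the Fourier–Deligne transform of $\mathcal F|_{\mathcal S}[-n]$ along $V^+$. This transform also preserves perversity and purity [La]. The result is a $\gamma$-equivariant complex on
$$\check V=V^-\oplus(V^+)^*,$$
and all weights of $\gamma$ on $\check V$ are negative. Let $i:\{0\}\to\check V$ be the inclusion.

The next lemma is the "fundamental example" of [BL, §14]. We include the proof in our setting.

**Lemma 5.1.** *Let $\mathcal P$ be a pure $\gamma$-equivariant perverse sheaf on $\check V$ such that $H^\bullet_\gamma(i^*\mathcal P)$ is free over $\mathbb C[s]$. Then this module has a homogeneous basis $\{b\}$, of degrees $-d(b)\le0$, such that the elements $s^{d(b)}b$ form a basis of the image of $H^\bullet_\gamma(i^!\mathcal P)$.*

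*Proof.* We may assume that $\mathcal P$ is simple. The skyscraper at $0$ is clear, so exclude it. Put $B=H^\bullet_\gamma(\check V\setminus0,\mathcal P)$.

We claim that $s^k:B^{-1-k}\to B^{-1+k}$ is bijective for $k\ge0$. If all weights are $-1$, this is hard Lefschetz on projective space. In general, raising coordinates to suitable powers gives a finite surjective equivariant map to $\check V$ from a space with all weights $-1$. The sheaf $\mathcal P$ is a summand of the direct image of a pure equivariant intersection complex under this map. The claim follows.

By contraction, $H^\bullet_\gamma(\check V,\mathcal P)=H^\bullet_\gamma(i^*\mathcal P)$. So there is a long exact sequence
$$\cdots\to H^k_\gamma(i^!\mathcal P)\to H^k_\gamma(i^*\mathcal P)\to B^k\to\cdots.$$
The first term vanishes for $k\le0$, so the second arrow is bijective for $k<0$. Its source is generated in negative degrees by freeness and the support condition. Its target is generated in negative degrees by the claim. Hence it is bijective modulo $s$.

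Lift a homogeneous basis of the primitive classes of $B$. A primitive class of degree $-d$ generates a summand $\mathbb C[s]/(s^d)$. This gives the stated basis of the kernel of the second arrow. ∎

### 5.2 The stalk is the polynomial representation

By functoriality, $N=\bigoplus_\lambda H^\bullet_\gamma(i^*\Theta\mathcal I_\lambda)$ is a graded $\mathcal E$-module. Let $N^!\subset N$ be the image of $\bigoplus_\lambda H^\bullet_\gamma(i^!\Theta\mathcal I_\lambda)$. It is a graded submodule. Write $\widehat N=A\otimes_{\mathbb C[s]}N$, and similarly $\widehat N^!$.

**Proposition 5.2.** *There is an isomorphism of $\mathbf H$-modules $\widehat N\cong M^\circ_s$ that takes $\widehat N^!$ to $s^rJ^\circ$ for some integer $r\ge0$.*

*Proof.* **Step 1: graded ranks.** By base change, $1_\lambda N$ is the compactly supported equivariant cohomology of $\mathcal Y_\lambda=\pi_\lambda^{-1}(\mathbf e+V^+)$, shifted by $\dim X_\lambda+\dim V^+-n$.

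Let $\mathsf U\subset G_0$ be the maximal unipotent subgroup whose roots are positive on $\rho'$. It preserves $\mathbf e+V^+$. Stratify $\mathcal Y_\lambda$ by the $\mathsf U$-orbits on $G_0/\mathsf B$. For $u\in W_0$, put $w=w_\lambda u^{-1}$. The orbit of $u\mathsf B$ has dimension
$$\#\{b\in\Phi_0:\dot b>0,\ wb<0\}.\tag{9}$$
The fibre over $u\mathsf B$ is $(\mathbf e+V^+)\cap V_w$. It is nonempty exactly when $w\in W^+$, and it is then an affine space of dimension $\dim(V^+\cap V_w)$.

So $\mathcal Y_\lambda$ is paved by affine cells indexed by the $w\in W^+$ with $w\rho=\lambda$. Up to a constant independent of $w$ and $\lambda$, the cell $w$ contributes a generator of degree
$$2\,\#\{b\in\Phi_0:\dot b>0,\ wb<0\}+\dim(V^+\cap V_w)-\dim(V^-\cap V_w).$$
This is $\eta(w)$ plus a constant. Thus $1_\lambda N$ is free over $\mathbb C[s]$, and for a fixed integer $k_0$,
$$\operatorname{grk}1_\lambda N=\sum_{w\in W^+,\ w\rho=\lambda}q^{\eta(w)+k_0},\qquad\operatorname{grk}1_\lambda N^!=\sum_{w\in W^+,\ w\rho=\lambda}q^{-\eta(w)-k_0}.\tag{10}$$
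The second formula follows from the first, Lemma 5.1 applied to each $\Theta\mathcal I_{\lambda,j}$, and $\mathcal I_{\lambda,j}\cong\mathcal I_{\lambda,-j}$.

Restriction to the fixed point $(u\mathsf B,\mathbf e)$ shows that $f\in P_\lambda$ acts on the contribution of the cell $w$ by $f(w\rho(s))$. Therefore Lemma 3.1(2) applies to $K\otimes_{\mathbb C[s]}N$.

**Step 2: independent vectors.** Let $x\in N$ be a nonzero homogeneous eigenvector with eigenvalue $z\rho(s)$, where $z\in W^+$. The vector $\tau_{wz^{-1}}x$ has degree $\deg x+\delta(z,w)$. We claim that these vectors, for $w\in W^+$, are linearly independent over $K$.

By (6), $\tau_a$ sends an eigenvector $x'$ to a nonzero multiple of $\varphi_ax'$ plus a multiple of $x'$. A minimal gallery between dominant alcoves stays dominant. By Lemma 3.1(2), $\tau_{wz^{-1}}x$ therefore has a nonzero component in the eigenline $w$. Its other components lie in eigenlines $w'$ with $\ell(w'z^{-1})<\ell(wz^{-1})$. This proves the claim.

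**Step 3: the stalk.** For $w\in W^+$, the set counted in (9) is contained in the set for $w=1$. Hence the cell $w=1$ is open in $\mathcal Y_\rho$. Extension by zero gives a nonzero eigenvector $v\in1_\rho N$ with eigenvalue $\rho(s)$ and degree $\eta(1)+k_0$.

By Step 2, (5) and (10), the vectors $\tau_wv$ span a free module with the same graded rank as $N$ in each component. So $v$ generates $N$.

By Lemma 3.1(2), $v$ is fixed by $W$. Since $M_s^\circ$ is induced, we obtain a surjection $M_s^\circ\to\widehat N$ with $1\mapsto v$. It is injective because $K\otimes_AM_s^\circ$ is irreducible.

**Step 4: the costalk.** The image of $J^\circ$ in $M^\circ$ contains $\Delta^me^\mu$ for all $\mu\in Q$. Choose $\mu$ so that every monomial $e^{z(0)}$ occurring in this element has $z$ deep. By triangularity, the image has an eigenvalue $\lambda=z\rho$ with $z$ deep. Then $1_\lambda N$ has rank one, and its homogeneous generator $x$ lies in $J^\circ$.

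Write $1_\lambda N^!=\mathbb C[s]\,s^rx$. By (10), $s^rx$ has degree $-\eta(z)-k_0$. By Step 2 and (5), the vectors $\tau_{wz^{-1}}s^rx$ are independent and have degrees $-\eta(w)-k_0$. By (10) they span $N^!$. Hence $\widehat N^!=s^r\mathbf Hx$.

It remains to show that $J^\circ\subset\mathbf Hx$. The ideal $\mathbf Hx$ contains a power of $s$, by irreducibility over $K$. Its image in $M^\circ$ is a nonzero submodule. After inverting $\Delta$, that image is stable under all $\partial_\xi$, so it is the unit ideal. Therefore $\Delta$ is nilpotent modulo $\mathbf Hx$. Since $J^\circ=\mathbf H\Delta^m$ for all large $m$, we get $J^\circ\subset\mathbf Hx$. ∎

In particular $M^\circ=N/sN$ is a graded $\mathcal E$-module.

**Corollary 5.3.** *We have $F_d^\circ=(M^\circ)^{\ge-r-d}$. Each $F_d/F_{d-1}$ is a semisimple $H_c(W,H)$-module.*

*Proof.* Apply Lemma 5.1 to all the $\Theta\mathcal I_{\lambda,j}$. This gives a basis $\{b\}$ of $M_s^\circ$, with $b$ of level $-d(b)$, such that $J^\circ$ has basis $\{s^{d(b)-r}b\}$. So $F_d^\circ$ is spanned by the images of the $b$ with $d(b)\le r+d$.

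By (8) and (4), the layers $F_d/F_{d-1}$ are semisimple over $\mathbf H$. Since $\Omega$ is finite, they are semisimple over $\mathbf H\rtimes\Omega$. ∎

## 6. Finite-dimensional submodules

A bar denotes reduction modulo $s$. Let $E\ne0$ be a finite-dimensional graded $\overline{\mathcal E}$-module, and let $E^*$ be the dual right module. For a graded module $Y$ with all $1_\lambda Y$ finite-dimensional, there is a natural isomorphism
$$\operatorname{Tor}_k^{\overline{\mathcal E}}(E^*,Y)\cong\operatorname{Tor}_k^{\overline{\mathbf H}}(E^*,Y).$$

To see this, complete a graded projective resolution of $Y$. Completion is exact and does not change $Y$. By (7), the completion of $\overline{\mathcal E}1_\lambda$ is flat over $\overline{\mathbf H}$, and its tensor product with $E^*$ is $E^*1_\lambda$. So the same complex computes both sides. We write $\operatorname{Tor}_k(E^*,Y)$ for this graded space.

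**Lemma 6.1.**

1. *$\operatorname{Tor}_{2n}(E^*,Y)=0$ for every graded submodule $Y\subset M^\circ$.*
2. *$\operatorname{Tor}_{2n}(E^*,E)$ has a nonzero element of degree $2n$.*

*Proof.* For a face $\mathsf F$ of the closed alcove $\overline C$, let $\overline{\mathbf H}_{\mathsf F}$ be generated by $\overline S$ and the finite stabilizer $W_{\mathsf F}$. It is a filtered deformation of $\overline S\rtimes W_{\mathsf F}$, so its global dimension is at most $n$. The algebra $\overline{\mathbf H}$ is free over it on both sides.

As in [OS], every module $Y$ has a resolution
$$0\to C_n(Y)\to\cdots\to C_0(Y)\to Y\to0,\qquad C_k(Y)=\bigoplus_{\dim\mathsf F=k}\overline{\mathbf H}\otimes_{\overline{\mathbf H}_{\mathsf F}}Y.$$
The differentials are signed sums of the natural projections. The complex is exact because, as a complex of $W_{\rm af}$-modules, it is $Y$ tensored with the augmented cellular chain complex of $\mathfrak h^*_{\mathbb R}$.

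The associated spectral sequence for Tor lies in the square $[0,n]^2$. Hence $\operatorname{Tor}_k(E^*,Y)=0$ for $k>2n$, and
$$\operatorname{Tor}_{2n}(E^*,Y)=\ker\Big(\operatorname{Tor}_n^{\overline S}(E^*,Y)\to\bigoplus_{a\text{ simple}}\operatorname{Tor}_n^{\overline{\mathbf H}_a}(E^*,Y)\Big),\tag{11}$$
where $\overline{\mathbf H}_a$ is generated by $\overline S$ and $T_a$.

This identification respects degrees. Indeed, by (7),
$$C_n(Y)=\bigoplus_\lambda\overline{\mathcal E}1_\lambda\otimes_{\overline P_\lambda}1_\lambda Y$$
is graded. By (6), each summand of the other terms is its quotient by the submodule generated by the elements $\tau_a\otimes y-1\otimes\tau_ay$, for simple $a$ vanishing on $\mathsf F$. These generators may be taken homogeneous. So the resolution is graded.

(1) Since $\operatorname{Tor}_{2n+1}$ vanishes, $\operatorname{Tor}_{2n}(E^*,Y)$ embeds in $\operatorname{Tor}_{2n}(E^*,M^\circ)$. The latter is zero, because $M^\circ$ is induced from $\overline{\mathbf H}_{\{0\}}$ and $2n>n$.

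(2) In the Koszul complex $E^*\otimes\bigwedge^\bullet\mathfrak h\otimes E$, the element $\mathrm{id}_E\otimes\mathrm{vol}$ is a nonzero top cycle. It gives a class of degree $2n$ in $\operatorname{Tor}_n^{\overline S}(E^*,E)$. We check that it lies in the kernel (11).

Fix a simple $a$. Write $\overline S=\mathbb C[a,\xi_2,\dots,\xi_n]$ with the $\xi_j$ linear and $\sigma_a$-invariant. The element $\tilde a=a-c_aT_a$ anticommutes with $T_a$, and
$$\overline{\mathbf H}_a=\mathbb C[\tilde a,\xi_2,\dots,\xi_n]\rtimes\langle T_a\rangle.$$
So Tor over $\overline{\mathbf H}_a$ is computed by the $T_a$-coinvariants of the Koszul complex for $\tilde a,\xi_2,\dots,\xi_n$. The map in (11) is induced by projection to coinvariants. This projection is a chain map, because the two terms involving $c_aT_a$ cancel in the coinvariants.

Finally, $T_a$ fixes $\mathrm{id}_E$ and changes the sign of $\mathrm{vol}$. So our class maps to zero. ∎

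**Proposition 6.2.** *For $d\ge0$, every nonzero finite-dimensional submodule of $M/F_d$ meets $F_{d+1}/F_d$ nontrivially. The same holds in the rational case.*

*Proof.* By (4), it suffices to show that every finite-dimensional simple $\mathbf H$-submodule of $M^\circ/F_d^\circ$ lies in $F^\circ_{d+1}/F^\circ_d$.

Only finitely many levels occur in $M^\circ$: it is generated by a single vector, and its levels are at most $0$. So the socle of $M^\circ/F^\circ_d$ is the annihilator of the positive-level ideal $\mathcal E^{(>0)}$. It is a direct sum of graded simple modules, each concentrated in one level. By projecting to these summands, we reduce to a graded finite-dimensional simple submodule $E$, of some level $t$.

Let $Y\subset M^\circ$ be the preimage of $E$. By Lemma 6.1, the sequence $0\to F_d^\circ\to Y\to E\to0$ gives a nonzero element of degree $2n$ in $\operatorname{Tor}_{2n-1}(E^*,F_d^\circ)$.

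Now compute this group with the normalized bar resolution over the semisimple algebra $\mathcal E^{(0)}$. It is a subquotient of
$$E^*\otimes\big(\overline{\mathcal E}^{(>0)}\big)^{\otimes(2n-1)}\otimes F_d^\circ,$$
with tensor products over $\mathcal E^{(0)}$. The degree of a tensor is the sum of the levels of its factors, where $E^*$ has level $-t$. By Corollary 5.3, all these degrees are at least $-t+(2n-1)-r-d$. Hence
$$2n\ge-t+(2n-1)-r-d.$$
So $t\ge-r-d-1$, which means that $E\subset F^\circ_{d+1}/F^\circ_d$.

In the rational case, choose any torus $H$ for $W$, with the given parameters on the hypertori through $1$. By Lemma 2.2(2), completion identifies the elements of $\mathbb C[\mathfrak h]/F_d$ supported at $0$ with the elements of $\mathbb C[H]/F_d$ supported at $1$, compatibly with $F_{d+1}$. A finite-dimensional submodule of the former is graded, hence supported at $0$. By (3) it corresponds to a submodule of the latter, and the trigonometric case applies. ∎

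## 7. Proofs of the theorems

**Lemma 7.1.** *In both the trigonometric and rational cases, if $d\ge-1$ and $I\supsetneq F_d$ is a submodule, then $I\cap F_{d+1}\ne F_d$.*

*Proof.* For $d=-1$, this holds because two nonzero ideals of a domain meet.

Let $d\ge0$. Choose a point $g$ in the support of $I/F_d$ that lies on as few reflection hypersurfaces as possible. Points near $g$ lie only on hypersurfaces through $g$. By minimality, the support near $g$ is contained in the intersection of all those hypersurfaces.

Hence $I^{(g)}/F_d^{(g)}$ is nonzero and supported at $0\in\mathfrak h_g$, so it is finite-dimensional. We have $W_g\ne1$, since otherwise $F_d^{(g)}$ would be the unit ideal. Proposition 6.2 for $(W_g,c_g)$ and Lemma 2.2 now give
$$(I\cap F_{d+1})^{(g)}=I^{(g)}\cap F_{d+1}^{(g)}\ne F_d^{(g)}.\qquad∎$$

**Proof of Theorem 1.** Corollary 5.3 gives $F_{d+1}/F_d\subset\operatorname{soc}(M/F_d)$, and Lemma 7.1 gives the reverse inclusion. Part 1 follows by induction from $F_{-1}=0$.

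A point $g$ lies in the zero set of $F_{j-1}$ exactly when $F_{j-1}^{(g)}$ is a proper ideal. By Lemma 2.2(2) and (2), this means $\nu(W_g,c_g)\ge j$. This proves part 2.

It follows that the Loewy length is $1+\max_{g\in H}\nu(W_g,c_g)$. For part 3, we show that each nonempty zero set in part 2 meets $\Sigma$.

Let $g$ be a point of the zero set with $W_g$ of maximal rank. Let $Y$ be the component through $g$ of the intersection of the hypertori containing $g$. Generic points of $Y$ lie on exactly the same hypertori as $g$, so they are in the zero set. As the zero set is closed, it contains $Y$.

If $\dim Y>0$, some $e^\alpha$ is nonconstant on the translated subtorus $Y$, and so takes the value $1$ there. This contradicts maximality of the rank. Hence $g\in\Sigma$. ∎

**Proof of Theorem 2.** Choose a torus $H$ for $W$, with the given parameters on the hypertori through $1$. By Lemma 2.2, the map $I\mapsto I^{(1)}$ is a surjective homomorphism of submodule lattices. It maps the interval $[F_{d-1},F_d]$ onto the corresponding rational interval.

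The trigonometric interval is complemented, by Corollary 5.3. Hence so is the rational interval, and the rational layers are semisimple. Lemma 7.1 identifies the filtration with the socle series, and (2) gives its length. ∎

## References

* [An] J. Antor, *Geometric realizations of affine Hecke algebras with unequal parameters*, arXiv:2505.02942.
* [BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
* [BE] R. Bezrukavnikov, P. Etingof, *Parabolic induction and restriction functors for rational Cherednik algebras*, Selecta Math. 14 (2009).
* [BL] J. Bernstein, V. Lunts, *Equivariant Sheaves and Functors*, Lecture Notes in Math. 1578 (1994).
* [CG] N. Chriss, V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.
* [Ch1] I. Cherednik, *Double Affine Hecke Algebras*, LMS Lecture Note Series 319 (2005).
* [Ch2] I. Cherednik, *Nonsemisimple Macdonald polynomials*, Selecta Math. 14 (2009).
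* [Ci] D. Ciubotaru, *Jantzen filtrations for graded affine Hecke algebras*, arXiv:2609.03651.
* [DJO] C. Dunkl, M. de Jeu, E. Opdam, *Singular polynomials for finite reflection groups*, Trans. AMS 346 (1994).
* [Dr] J. Droschl, *Generalized Jantzen filtration, hyperbolic restriction, and characteristic cycles*, arXiv:2608.29312.
* [E1] P. Etingof, *Reducibility of the polynomial representation of the degenerate double affine Hecke algebra*, arXiv preprint, June 2007.
* [E2] P. Etingof, *Supports of irreducible spherical representations of rational Cherednik algebras of finite Coxeter groups*, arXiv:0911.3208.
* [En] N. Enomoto, *Composition factors of polynomial representation of DAHA and q-decomposition numbers*, J. Math. Kyoto Univ. 49 (2009).
* [ES] P. Etingof, E. Stoica, with an appendix by S. Griffeth, *Unitary representations of rational Cherednik algebras*, arXiv:0901.4595.
* [FH] R. Fujita, D. Hernandez, *Monoidal Jantzen filtrations*, arXiv:2402.13544.
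* [GJ] S. Griffeth, D. Juteau, *W-exponentials, Schur elements, and the support of the spherical representation of the rational Cherednik algebra*, arXiv:1707.08196.
* [Gr] S. Griffeth, *Subspace arrangements and Cherednik algebras*, arXiv:1905.08713.
* [Ka] M. Kasatani, *The polynomial representation of the double affine Hecke algebra of type $(C_n^\vee,C_n)$ for specialized parameters*, arXiv:0807.2714.
* [La] G. Laumon, *Transformation de Fourier, constantes d'équations fonctionnelles et conjecture de Weil*, Publ. Math. IHÉS 65 (1987).
* [Li] W. Liu, *Generalised Springer correspondence for Z/m-graded Lie algebras*, arXiv:1806.10791.
* [LY] G. Lusztig, Z. Yun, *Z/mZ-graded Lie algebras and perverse sheaves, III*, arXiv:1607.07916.
* [O] E. Opdam, *Harmonic analysis for certain representations of graded Hecke algebras*, Acta Math. 175 (1995).
* [OS] E. Opdam, M. Solleveld, *Homological algebra for affine Hecke algebras*, Adv. Math. 220 (2009).
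* [RSVV] R. Rouquier, P. Shan, M. Varagnolo, E. Vasserot, *Categorifications and cyclotomic rational double affine Hecke algebras*, arXiv:1305.4456.
* [V] E. Vasserot, *Induced and simple modules of double affine Hecke algebras*, arXiv:math/0207127.
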